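\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cd}[1]{\langle #1\rangle}

\title{Sharp degree conditions and convergence factors\\ for the CJ-FEAST GSVDsolver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The CJ-FEAST GSVDsolver of Jia and Zhang computes the generalized singular values of a matrix pair in a given interval by subspace iteration on a Chebyshev--Jackson (CJ) polynomial of degree $d$. Its convergence theory requires a degree of order $\Delta^{-4/3}$, where $\Delta$ is the angular distance from the spectrum to the ends of the interval. We prove that a degree of order $\Delta^{-1/4}$ suffices. This is optimal unless the interval is symmetric, and we find the exact leading constant. The result follows from two-sided estimates for the worst-case convergence factor that are uniform in the degree and in the interval. A small shift of the step function removes the dependence of the degree on the spectrum altogether. We also determine the exact worst-case error of the approximate spectral projector, which is of order $(d\Delta)^{-3}$ rather than $d^{-3}\Delta^{-4}$, and we compare the cost of the solver with that of the best polynomial filter.
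\end{abstract}

\section{Introduction}
Let $A\in\mathbb{R}^{m_1\times n}$ and $B\in\mathbb{R}^{m_2\times n}$ be such that $H=A^TA+B^TB$ is positive definite. The generalized singular value decomposition (GSVD) \cite{PS,VL} of $(A,B)$ provides a matrix $X=[x_1,\dots,x_n]$ with
\[
X^THX=I,\qquad X^TA^TAX=\diag(c_1^2,\dots,c_n^2),\qquad 0\le c_i\le1 .
\]
With $s_i=(1-c_i^2)^{1/2}$, the generalized singular values are $\sigma_i=c_i/s_i$. If $0<c_i<1$, the left vectors are $u_i=Ax_i/c_i$ and $v_i=Bx_i/s_i$. The problem studied here is to compute the $n_{gv}$ components $(c_i,s_i,u_i,v_i,x_i)$ with $c_i\in[c_{\min},c_{\max}]\subset(0,1)$, which we call desired.

The matrix $S=H^{-1}(A^TA-B^TB)$ has the eigenpairs $(\cos\theta_i,x_i)$, where $\theta_i=2\arccos c_i$. Put
\begin{equation}\label{notation}
\begin{gathered}
\alpha=2\arccos c_{\min},\qquad \beta=2\arccos c_{\max},\qquad J=[\beta,\alpha],\\
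w=\alpha-\beta,\qquad \ell=\min\{\beta,\pi-\alpha\},\qquad \omega=\frac{\pi}{d+2}.
\end{gathered}
\end{equation}
The desired components are those with $\theta_i\in J$. Jia and Zhang \cite{JZ} approximate the corresponding spectral projector $P_S$ by $P=\psi_d(S)$, where $\psi_d$ is the Chebyshev--Jackson (CJ) series of degree $d$ of a step function. Their CJ-FEAST GSVDsolver applies subspace iteration to $P$, in the manner of the FEAST eigensolver \cite{Pol,TP}. Let $\kappa$ be the condition number of $[A^T,B^T]^T$, and let $\Delta_{\min}$ be the least positive distance from a $\theta_i$ to an end of $J$. Theorem~3.1 of \cite{JZ} gives
\begin{equation}\label{oldbound}
\|P_S-P\|\le\frac{\pi^6\kappa}{2(d+2)^3\Delta_{\min}^4},
\end{equation}
and shows that the desired eigenvalues of $P$ are the dominant ones if
\begin{equation}\label{olddegree}
d>\sqrt[3]{2}\,\pi^2\Delta_{\min}^{-4/3}-2 .
\end{equation}
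The convergence results \cite[Theorems 4.1 and 4.2]{JZ} are stated in terms of this ordering. Condition \eqref{olddegree} involves an unknown quantity that may be tiny, and it does not cover the degrees of order $w^{-4/3}$ that are used in the experiments of \cite{JZ}.

Bound \eqref{oldbound} comes from the pointwise estimates in \cite{JZsvd}, which Jia and Liu \cite{JL} extend to products of a step function and a polynomial. Xu et al.\ \cite{XNLZ} derive pointwise estimates for Lanczos damping, and they too deduce the ordering from the error of the projector. Shah, Urschel and West \cite{SUW} identify the sharp constants of Jackson's constructions for Lipschitz functions. Pieper et al.\ \cite{Pie} measure a filter by its largest value at distance at least $g$ from the interval, divided by its smallest value in the interval. Taking the ordering for granted, they find by numerical experiments and a scaling argument that the least cost is proportional to $1/g$. Li et al.\ \cite{Li} move the center of a damped delta function filter until its values at the two ends agree. We know of no earlier result that determines which degrees make the desired eigenvalues of $P$ dominant.

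In this paper we estimate the ratio of Pieper et al., denoted by $\varrho(g)$, directly instead of through $\|P_S-P\|$. Our main result, Theorem~\ref{thm:main}, states that for every degree and every interval, $\varrho(g)<1$ as soon as $g$ exceeds an absolute multiple of $\min\{\ell,\omega^4/\ell^3\}$. From that point on, and until $g$ is within $2\omega$ of its largest possible value,
\[
\frac1{\varrho(g)}-1\asymp\frac{g(w+g)(\omega+g)^2}{\omega^3(\omega+w)}
\]
with absolute constants in both directions. For a fixed interval, the degree needed at a gap $\Delta\to0$ is asymptotic to $\pi(C_J/\Delta)^{1/4}$, where the explicit constant $C_J$ is positive unless $c_{\min}^2+c_{\max}^2=1$. Thus the exponent $4/3$ in \eqref{olddegree} can be replaced by $1/4$ and by nothing smaller. We further show that after a shift of the step function in the spirit of \cite{Li}, a degree of order $1/\ell$ suffices for all matrix pairs, and we improve \eqref{oldbound} by the factor $\pi^3/(4\Delta_{\min})$.

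Section~\ref{sec:pre} collects preliminaries and estimates for the Jackson kernel. Section~\ref{sec:proj} treats the accuracy and the eigenvalues of $P$. Section~\ref{sec:conv} derives the convergence and the cost of the solver and compares them with those of the best polynomial filter. Section~\ref{sec:end} concludes the paper.

\section{Preliminaries and the Jackson kernel}\label{sec:pre}

\subsection{Preliminaries}
Throughout, $d\ge1$ and $N=d+2$, so that $\omega=\pi/N\le\pi/3$. We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Define
\[
\cd{t}=\dist(t,2\pi\mathbb{Z}),\qquad \mu(t)=\min\{1,\cd t/\omega\}\asymp\frac{\cd t}{\omega+\cd t}.
\]
Note that $\cd{\theta+t}\ge|\theta-t|$ for $\theta,t\in[0,\pi]$. A subscript $H$ marks norms and angles in the inner product $y^THz$.

Let $h$ be the even $2\pi$-periodic function that equals $1$ on $(\beta,\alpha)$, $\frac12$ at $\alpha$ and $\beta$, and $0$ elsewhere in $[0,\pi]$. The Jackson factors are $\rho_{j,d}=\frac2N\sum_{i=1}^{d+1-j}\sin(i\omega)\sin((i+j)\omega)$. The associated kernel, also named after Fej\'er and Korovkin, is
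\begin{equation}\label{kernel}
\begin{split}
K(t)&=\frac1{2\pi}\Bigl(1+2\sum_{j=1}^d\rho_{j,d}\cos jt\Bigr)
=\frac1{\pi N}\Bigl|\sum_{j=1}^{N-1}\sin(j\omega)\mathrm{e}^{\mathrm{i}jt}\Bigr|^2\\
&=\frac{\omega\sin^2\omega}{\pi^2}\,\frac{\cos^2(Nt/2)}{(\cos\omega-\cos t)^2}.
\end{split}
\end{equation}
The last form holds because $2(\cos t-\cos\omega)\sum_j\sin(j\omega)\mathrm{e}^{\mathrm{i}jt}=(1+\mathrm{e}^{\mathrm{i}Nt})\sin\omega$. The kernel is even and nonnegative, and its integral over a period is $1$. The CJ series is the convolution of $h$ with $K$ \cite[section 3]{JZsvd}, that is,
\begin{equation}\label{FR}
f(\theta):=\psi_d(\cos\theta)=F(\theta)+R(\theta),\quad
F(\theta)=\int_JK(\theta-t)\,dt,\quad R(\theta)=\int_JK(\theta+t)\,dt .
\end{equation}
With $\gamma_i=f(\theta_i)\in(0,1)$, we have
\[
P_S=X\diag(h(\theta_i))X^{-1},\qquad P=X\diag(\gamma_i)X^{-1}.
\]
The reflection $\theta\mapsto\pi-\theta$ carries \eqref{FR} to the same formula for the reflected interval, so the two ends of $J$ play symmetric roles.

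Starting from $X^{(0)}\in\mathbb{R}^{n\times p}$ of full column rank, the solver forms $\mathcal X^{(k)}=\mathrm{span}\{P^kX^{(0)}\}$. Each iteration solves $dp$ linear systems with $H$. The Ritz approximations $(\hat c,\hat s,\hat u,\hat v,\hat x)$ from a subspace $\mathcal X$ satisfy $\hat x\in\mathcal X$, $\|\hat x\|_H=\|\hat u\|=\|\hat v\|=1$ and
\[
A\hat x=\hat c\hat u,\qquad B\hat x=\hat s\hat v,\qquad (A^TA-\hat c^2H)\hat x\perp\mathcal X .
\]

\subsection{Properties of the kernel}
Define
\[
\Phi(t)=\int_0^tK,\qquad \tau(t)=1-2\Phi(t),\qquad \varphi(t)=\cot t+\tfrac13\cot^3t,
\]
and note that $\varphi'(t)=-\sin^{-4}t$.

\begin{lemma}\label{lem:K}
The kernel has the following properties.
\begin{enumerate}
\item[(a)] $K$ decreases on $[0,2\omega]$, and $K(t)\le K(2\omega)$ if $\cd t\ge2\omega$. Moreover, $K(\omega)=1/(4\omega)$ and $K(0)=\pi^{-2}\omega\cot^2(\omega/2)\le4/(\pi^2\omega)$.
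\item[(b)] If $0\le t\le\omega$ and $t\le t'\le2\omega$, then
\[
K(t)-K(t')\ge K(t)\,\frac{t'^2-t^2}{9\omega^2}\ge\frac{t'^2-t^2}{36\omega^3}.
\]
\item[(c)] $|K^{(j)}(t)|\lesssim\omega^{3-j}(\omega+\cd t)^{-4}$ for $0\le j\le3$.
\item[(d)] $\int_t^{t+\omega}K\gtrsim(\omega/t)^4$ for $\omega\le t\le\pi-\omega$.
\item[(e)] $\tau(2\omega)<\frac14$, and $\tau(t)\le2(\omega/t)^3$ for $0<t\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factoring $1+\cos Nt$ as a polynomial in $\cos t$, we obtain from \eqref{kernel}
\[
K(t)=K(0)\prod_{j=1}^{d}\frac{\cos t-\cos((2j+1)\omega)}{1-\cos((2j+1)\omega)}.
\]
Each factor is positive and decreasing on $[0,3\omega)$. The other claims in (a) are read off from \eqref{kernel}, since $\cos^2(N\omega)=1$. Keeping only the factor with $j=1$ gives
\[
1-\frac{K(t')}{K(t)}\ge\frac{\cos t-\cos t'}{1-\cos3\omega}
=\frac{\sin\frac{t'+t}2\,\sin\frac{t'-t}2}{\sin^2\frac{3\omega}2}\ge\frac{t'^2-t^2}{9\omega^2},
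\]
because the sine is concave on $[0,3\omega/2]$. Together with $K(t)\ge K(\omega)$, this proves (b).

For $\cd t\le2\omega$, (c) follows from Bernstein's inequality $|K^{(j)}|\le d^jK(0)$. For $2\omega\le t\le\pi$, the function $y=\cos\omega-\cos t$ satisfies $y\asymp t^2$ and $|y^{(i)}|\lesssim t^{2-i}$ for $i\le3$. Hence $|(y^{-2})^{(i)}|\lesssim t^{-4}\omega^{-i}$, and Leibniz's rule applied to \eqref{kernel} gives (c).

For (d), use $0\le\cos\omega-\cos t\le t^2/2$ on $[\omega,\pi]$, and note that the integral of $\cos^2(Nt/2)$ over any interval of length $\omega$ is at least $(\frac12-\frac1\pi)\omega$.

For (e), we use the classical inequalities $\sin t\le t(2+\cos t)/3$ and $\cos t\le(\sin t/t)^3$ on $(0,\pi/2]$. If $2\omega\le t\le\pi$, then
\[
\frac{(1-\cos t)\sin\omega}{\cos\omega-\cos t}\le\frac{(2+2\cos\omega)\sin\omega}{1+2\cos\omega}
\le\frac{(2+2\cos\omega)(2+\cos\omega)}{3(1+2\cos\omega)}\,\omega\le\frac43\omega,
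\]
so that $K(t)\le4\omega^3/(9\pi^2\sin^4(t/2))$. Since $\varphi(t)\le\cos t/\sin^3t\le t^{-3}$ on $(0,\pi/2]$, integration yields
\[
\tau(t)\le\frac{16\omega^3}{9\pi^2}\varphi(t/2)\le\frac{128}{9\pi^2}\Bigl(\frac\omega t\Bigr)^3<2\Bigl(\frac\omega t\Bigr)^3,\qquad 2\omega\le t\le\pi .
\]
In particular, $\tau(2\omega)<\frac14$. By (a), $\tau$ is convex on $[0,2\omega]$. Hence for $t=2\omega y$ with $0<y\le1$ we have $\tau(t)\le1-\frac34y\le1/(4y^3)=2(\omega/t)^3$.
\end{proof}

Part (a) and $\Phi(\pi)=\frac12$ imply
\begin{equation}\label{Phi}
\tfrac14\mu(t)\le\Phi(t)\le\tfrac12\mu(t),\qquad0\le t\le\pi .
\end{equation}
Although $K$ is not monotone on $[0,\pi]$ in general, $\Phi$ is subadditive. The next lemma gives the exact order of the defect and is the basis of our analysis.

\begin{lemma}\label{lem:D}
If $t_1,t_2\ge0$ and $t_1+t_2\le2\pi$, then
\[
D(t_1,t_2):=\Phi(t_1)+\Phi(t_2)-\Phi(t_1+t_2)\asymp\mu(t_1)\mu(t_2)\mu(t_1+t_2).
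\]
\end{lemma}

\begin{proof}
Put $t_3=2\pi-t_1-t_2$. Then $D=\Phi(t_1)+\Phi(t_2)+\Phi(t_3)-1$ and $\mu(t_1+t_2)=\mu(t_3)$. Both sides are therefore symmetric in $t_1,t_2,t_3$, and we may assume $t_1\le t_2\le t_3$. Then $t_2\le\pi$, $t_3\ge2\pi/3\ge2\omega$, and
\[
D=\int_0^{t_1}\bigl(K(t)-K(t+t_2)\bigr)\,dt\qquad\text{with}\quad t+t_2\le2\pi-2\omega .
\]
If $t_1>2\omega$, then $D\ge3\Phi(2\omega)-1\ge\frac18$ by Lemma~\ref{lem:K}(e). If $t_1\le2\omega$, the integrand is nonnegative by Lemma~\ref{lem:K}(a). With $t_i'=\min\{t_i,\omega\}$, parts (a) and (b) of that lemma give
\[
D\ge\int_0^{t_1'}\bigl(K(t)-K(t+t_2')\bigr)\,dt\ge\frac{t_1't_2'(t_1'+t_2')}{36\omega^3}\ge\frac{\mu(t_1)\mu(t_2)\mu(t_1+t_2)}{36}.
\]

It remains to prove the upper bound. If $t_2\ge\omega$, then $\mu(t_2)=\mu(t_1+t_2)=1$ and $D\le\Phi(t_1)\le\mu(t_1)/2$. If $t_2<\omega$, then $K'(0)=0$ and $|K''|\lesssim\omega^{-3}$ give $D\lesssim t_1t_2(t_1+t_2)/\omega^3$, and $t_1+t_2\le2\omega\mu(t_1+t_2)$.
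\end{proof}

\section{The approximate spectral projector and its eigenvalues}\label{sec:proj}

\subsection{Accuracy of the approximate spectral projector}
To allow for $\theta_i\in\{\alpha,\beta\}$, we define $\Delta_{\min}$ as the least nonzero number among $\cd{\theta_i\pm\alpha}$ and $\cd{\theta_i\pm\beta}$, $1\le i\le n$. This agrees with the definition in \cite{JZ}, which presupposes some $\theta_i$ on either side of each end of $J$.

\begin{theorem}\label{thm:acc}
For every $d\ge1$,
\begin{equation}\label{newbound}
\kappa^{-1}\|P_S-P\|\le\|P_S-P\|_H\le\tau(\Delta_{\min})\le\frac{2\pi^3}{(d+2)^3\Delta_{\min}^3}.
\end{equation}
For each $\Delta\in(0,\pi)$, the supremum of $\|P_S-P\|_H$ over all pairs and intervals with $\Delta_{\min}=\Delta$ equals $\tau(\Delta)$, and $\tau(\Delta)\asymp(\omega/\Delta)^3$ for $\omega\le\Delta\le\pi/2$. The inequalities $|\gamma_i-h(\theta_i)|<\frac14$, $1\le i\le n$, hold if $d\ge2\pi/\Delta_{\min}-2$, and they can fail if $d<2.9/\Delta_{\min}-2$.
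\end{theorem}

\begin{proof}
Since $H^{1/2}X$ is orthogonal, $\|P_S-P\|_H=\max_i|\gamma_i-h(\theta_i)|$, and the condition number of $H^{1/2}$ is $\kappa$. This gives the first inequality. In
\[
\gamma_i-h(\theta_i)=\int_0^\pi K(t)\bigl(h(\theta_i+t)+h(\theta_i-t)-2h(\theta_i)\bigr)\,dt,
\]
the bracket vanishes for $0<t<\Delta_{\min}$ and is at most $2$ in modulus. With Lemma~\ref{lem:K}(e), this proves \eqref{newbound} and the sufficient condition on $d$.

Now take $n=1$, $A=1$, $B=0$ and $\beta=\Delta$. Then $\theta_1=0$, and the error $f(0)=2\int_\Delta^\alpha K$ tends to $\tau(\Delta)$ as $\alpha\to\pi$. Summing Lemma~\ref{lem:K}(d) over $\lfloor\Delta/\omega\rfloor$ consecutive subintervals of $[\Delta,2\Delta]$ gives $\tau(\Delta)\gtrsim(\omega/\Delta)^3$. Finally, $\tau(\Delta)\ge1-2\Delta K(0)\ge1-8N\Delta/\pi^3$, which exceeds $\frac14$ if $N\Delta<2.9$.
\end{proof}

\begin{remark}
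Theorem~\ref{thm:acc} yields the separation of the $\gamma_i$ by $\frac34$ and $\frac14$ in \cite[Theorem 3.1]{JZ} at a degree of order $\Delta_{\min}^{-1}$. It also shows that no argument based on a small worst-case projector error can do with less. Subspace iteration, however, only needs the desired $\gamma_i$ to be the largest ones, and this happens much earlier.
\end{remark}

\subsection{The eigenvalues of $P$ for an arbitrary degree}
Put $r(\theta)=\dist(\theta,J)$ for $\theta\in[0,\pi]$, and $g_{\max}=\max\{\beta,\pi-\alpha\}$. For a continuous function $q$ on $[0,\pi]$ without zeros in $J$, and for $g>0$, define
\[
q_{\min}=\min_J|q|,\qquad
\varrho_q(g)=\frac{\max_{r(\theta)\ge g}|q(\theta)|}{q_{\min}},\qquad
g_*(q)=\inf\{g>0:\varrho_q(g)<1\},
\]
with $\varrho_q(g)=0$ for $g>g_{\max}$. The function $\varrho_q$ is nonincreasing. We write $\varrho$ and $g_*$ when $q=f$, and call $g_*$ the \emph{critical gap}. An undesired $\theta_i$ with $r(\theta_i)>g_*$ gives an eigenvalue of $P$ that is smaller than all the desired ones. Our estimates involve
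\begin{equation}\label{Gamma}
\Gamma(g)=\frac{g(w+g)(\omega+g)^2}{\omega^3(\omega+w)}.
\end{equation}
Considering $g\le\omega$ and $g\ge\omega$ separately, one checks that for $0<g\le g_{\max}$
\begin{equation}\label{Gamma2}
1+\Gamma(g)\asymp\frac{(\omega+g)^3(\omega+g+w)}{\omega^3(\omega+w)},\qquad
\frac{\Gamma(g)}{1+\Gamma(g)}\asymp\mu(g)\mu(w+g).
\end{equation}

We have $F(\theta)=\Phi(\theta-\beta)-\Phi(\theta-\alpha)$, and $F(\alpha)=F(\beta)=\Phi(w)$. Hence $F(\theta)-\Phi(w)$ equals $D(\theta-\beta,\alpha-\theta)$ for $\theta\in J$ and $-D(r(\theta),w)$ for $\theta\notin J$. By Lemma~\ref{lem:D},
\begin{equation}\label{Fshape}
\pm\bigl(F(\theta)-\Phi(w)\bigr)\asymp\mu(w)\mu(\theta-\alpha)\mu(\theta-\beta),\qquad\theta\in[0,\pi],
\end{equation}
with the plus sign in $J$ and the minus sign outside. Since $R\ge0$ and $f\le\min\{1,2wK(0)\}$, it follows that
\begin{equation}\label{fmin}
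\tfrac14\mu(w)\le\Phi(w)\le f_{\min}\le\mu(w).
\end{equation}

\begin{lemma}\label{lem:far}
For all $g>0$ we have $\varrho(g)\lesssim(1+\Gamma(g))^{-1}$. The reverse inequality holds if $g\le g_{\max}-2\omega$.
\end{lemma}

\begin{proof}
Let $0<g\le g_{\max}$. By \eqref{Gamma2},
\[
M:=\omega^3\int_0^w\frac{dt}{(\omega+g+t)^4}\asymp\frac{\omega^3w}{(\omega+g)^3(\omega+g+w)}\asymp\frac{\mu(w)}{1+\Gamma(g)}.
\]
If $r(\theta)\ge g$, then $f(\theta)\lesssim M$ by Lemma~\ref{lem:K}(c) and $\cd{\theta\pm t}\ge|\theta-t|$. For the reverse inequality we may assume $g_{\max}=\pi-\alpha$. By Lemma~\ref{lem:K}(d), the mean of $F(\alpha+r)=\int_0^wK(r+t)\,dt$ over $g+\omega\le r\le g+2\omega$ is $\gtrsim M$. Since $f\ge F$, both claims follow from \eqref{fmin}.
\end{proof}

Lemma~\ref{lem:far} cannot decide whether $\varrho(g)<1$ when $g\lesssim\omega$. For this we compare the filter with its chord through the two ends of $J$.

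\begin{lemma}\label{lem:near}
There is an absolute constant $\zeta_0>0$ with the following property. Let $\ell\ge\omega$, and let $q=F+Z\ge0$, where $Z\in C^2[0,\pi]$ and
\begin{equation}\label{pert}
|Z^{(j)}|\le\zeta\mu(w)\omega^{-j},\quad j=0,1,2,\qquad\zeta\le\zeta_0 .
\end{equation}
Put $\delta=\omega\mu(w)^{-2}|q(\alpha)-q(\beta)|$. Then
\[
q_{\min}=\min\{q(\alpha),q(\beta)\},\qquad g_*(q)\asymp\delta\le2\zeta\omega,
\]
and $1-\varrho_q(g)\asymp\mu(g)\mu(w+g)$ for all $g\in(0,g_{\max}]$ that exceed a suitable absolute multiple of $\delta$.
\end{lemma}

\begin{proof}
Since $|Z(\alpha)-Z(\beta)|\le2\zeta\mu(w)^2$, we have $\delta\le2\zeta\omega$. Let $\theta\ne\alpha,\beta$ with $r(\theta)\le\omega$, and use square brackets for divided differences. By \eqref{Fshape},
\[
-F[\beta,\alpha,\theta]=\frac{\Phi(w)-F(\theta)}{(\theta-\alpha)(\theta-\beta)}\asymp
Q(\theta):=\frac{\mu(w)}{(\omega+|\theta-\alpha|)(\omega+|\theta-\beta|)}.
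\]
We claim that $|Z[\beta,\alpha,\theta]|\lesssim\zeta Q(\theta)$. If $w\le\omega$, this follows from \eqref{pert} with $j=2$. If $w>\omega$, it follows from
\[
Z[\beta,\alpha,\theta]=\frac{Z[\alpha,\theta]-Z[\beta,\theta]}{w},\qquad
|Z[t,\theta]|\le\frac{3\zeta\mu(w)}{\omega+|\theta-t|},
\]
because $\omega+|\theta-\alpha|$ and $\omega+|\theta-\beta|$ are both at most $3w$. Thus, for $\zeta_0$ small enough, $\lambda(\theta):=-q[\beta,\alpha,\theta]\asymp Q(\theta)$.

Let $L$ be the linear interpolant of $q$ at $\beta$ and $\alpha$. Then
\[
q(\theta)=L(\theta)-(\theta-\alpha)(\theta-\beta)\lambda(\theta).
\]
Hence $q\ge L$ on $J$, and $q_{\min}=\min\{q(\alpha),q(\beta)\}\asymp\mu(w)$ by \eqref{Phi} and \eqref{pert}.

Now let $0<r=r(\theta)\le\omega$. Then $L(\theta)-q_{\min}\le\frac{w+r}{w}|q(\alpha)-q(\beta)|$, with equality on the side of $J$ where $q$ has the larger end value. Therefore
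\begin{equation}\label{key}
q_{\min}-q(\theta)\ge\frac{(w+r)\mu(w)^2}{w\omega}\bigl(b(\theta)r-\delta\bigr),\qquad b(\theta)=\frac{w\omega\lambda(\theta)}{\mu(w)^2},
\end{equation}
with equality on that side. Here $b_1\le b(\theta)\le b_2$ with absolute constants $b_1,b_2>0$, and the factor in front of the bracket is $\asymp q_{\min}\mu(w+r)/\omega$. If instead $r(\theta)\ge\omega$, then \eqref{Fshape} gives, for $\zeta_0$ small enough,
\begin{equation}\label{key2}
q_{\min}-q(\theta)\ge\Phi(w)-F(\theta)-2\zeta\mu(w)\gtrsim q_{\min}.
\end{equation}

Take $\zeta_0\le b_1/4$, so that $2\delta/b_1\le\omega\le\ell$. For $g<\delta/b_2$, the equality case of \eqref{key} with $r=g$ gives $\varrho_q(g)>1$. For $g\ge2\delta/b_1$, \eqref{key} and \eqref{key2} give $1-\varrho_q(g)\gtrsim\mu(g)\mu(w+g)$. Hence $\delta/b_2\le g_*(q)\le2\delta/b_1$. The reverse estimate for $1-\varrho_q(g)$ follows from the equality case if $g\le\omega$, and it is trivial if $g\ge\omega$.
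\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $C_0$ and $C_1$ such that the following statements hold for every $d\ge1$ and every interval, with $\varepsilon=\min\{\ell,\omega^4/\ell^3\}$.
\begin{enumerate}
\item[(i)] The critical gap satisfies $g_*\le C_1\varepsilon$.
\item[(ii)] If $C_1\varepsilon\le g\le g_{\max}-2\omega$, then
\begin{equation}\label{twosided}
\frac1{\varrho(g)}-1\asymp\Gamma(g).
\end{equation}
\item[(iii)] If $\ell\ge C_0\omega$, then $g_*\asymp\omega\mu(w)^{-2}|f(\alpha)-f(\beta)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_1\varepsilon\le g\le g_{\max}$. We show that $\varrho(g)<1$, which gives (i), and that
\begin{equation}\label{goal}
1-\varrho(g)\asymp\mu(g)\mu(w+g)\qquad\text{if }g\le g_{\max}-2\omega .
\end{equation}
Dividing \eqref{goal} by $\varrho(g)$ and using Lemma~\ref{lem:far} and \eqref{Gamma2} then gives (ii). The constants $C_0\ge2$ and $C_2\ge2$ are fixed in Cases 1 and 3, and $C_1\ge4C_2$ is chosen last.

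\emph{Case 1: $\ell\ge C_0\omega$.} For $\theta\in[0,\pi]$ and $t\in J$ we have $\cd{\theta+t}\ge\ell$. By Lemma~\ref{lem:K}(c),
\begin{equation}\label{Rbound}
|R^{(j)}(\theta)|\lesssim\omega^{3-j}\min\{w\ell^{-4},\ell^{-3}\}\le(\omega/\ell)^3\mu(w)\omega^{-j},\qquad j=0,1,2 .
\end{equation}
For $C_0$ large enough, Lemma~\ref{lem:near} applies with $Z=R$ and $\zeta\asymp(\omega/\ell)^3$. It gives (iii). Since $\delta\lesssim\varepsilon$, it also gives $\varrho(g)<1$ and \eqref{goal} for $C_1$ large enough.

\emph{Case 2: $\omega/(4C_2)\le\ell<C_0\omega$.} Here $\varepsilon\asymp\omega$, and $\Gamma(g)\ge(g/\omega)^3$ for $g\ge\omega$. For $C_1$ large enough, we have $g\ge\omega$ and, by Lemma~\ref{lem:far}, $\varrho(g)\le\frac12$. This proves both claims.

In the two remaining cases $\ell<\omega/(4C_2)$. We may assume $\beta=\ell=\varepsilon$, so that $4C_2\beta\le g\le\pi-\alpha$. Only points $\theta>\alpha$ then satisfy $r(\theta)\ge g$.

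\emph{Case 3: $\beta<\omega/(4C_2)$ and $\alpha\ge C_2\beta$.} Write $f=F_0-R_0$, where
\[
F_0(\theta)=\int_{-\alpha}^\alpha K(\theta-t)\,dt,\qquad R_0(\theta)=\int_{-\beta}^\beta K(\theta-t)\,dt .
\]
The difference $F_0(\theta)-F_0(\alpha)$ equals $D(\alpha+\theta,\alpha-\theta)$ for $0\le\theta\le\alpha$ and $-D(2\alpha,\theta-\alpha)$ for $\alpha\le\theta\le\pi$. By Lemma~\ref{lem:D},
\begin{equation}\label{F0}
\pm\bigl(F_0(\theta)-F_0(\alpha)\bigr)\asymp\mu(2\alpha)\mu(\theta-\alpha)\mu(\theta+\alpha),
\end{equation}
where $\pm$ is the sign of $\alpha-\theta$.

Next, $|R_0^{(j)}|\lesssim\beta\omega^{-1-j}$ for $j\le2$, and $R_0'(0)=R_0'(\pi)=0$. Every $t$ between $\alpha$ and $\theta$ lies within $\cd{\theta+\alpha}$ of $\{0,\pi\}$, so $|R_0'(t)|\lesssim\beta\omega^{-2}\mu(\theta+\alpha)$ there. Using this if $|\theta-\alpha|\le\omega$, and the bound for $j=0$ otherwise, we find
\[
|R_0(\theta)-R_0(\alpha)|\lesssim(\beta/\omega)\,\mu(\theta-\alpha)\mu(\theta+\alpha).
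\]
Since $\alpha$, $\pi-\alpha$ and $\omega$ are all at least $C_2\beta$, we have $\mu(2\alpha)\ge C_2\beta/\omega$. For $C_2$ large enough, \eqref{F0} therefore holds with $f$ in place of $F_0$. Thus $f_{\min}=f(\alpha)$ and $\varrho(g)<1$. If also $\pi-\alpha\ge2\omega$, then $w\le\alpha\le2w$ shows that $f(\alpha)-f(\alpha+r)\asymp\mu(w)\mu(r)\mu(w+r)$ for $0<r\le\pi-\alpha$. Now \eqref{goal} follows from \eqref{fmin}.

\emph{Case 4: $\beta<\omega/(4C_2)$ and $\alpha<C_2\beta$.} Now $g':=\min\{g,\omega\}\ge4\alpha$. By Lemma~\ref{lem:K}(a),
\[
2wK(2\alpha)\le f\le2wK(0)\ \text{ on }J,\qquad f(\theta)\le2wK(g')\ \text{ if }r(\theta)\ge g .
\]
Lemma~\ref{lem:K}(b) yields $1-\varrho(g)\ge(g'^2-4\alpha^2)/(9\omega^2)\ge\mu(g)^2/12$. Conversely, if $g\le\omega$, then $f(\alpha+g)\ge2wK(2g)$, so $1-\varrho(g)\le1-K(2g)/K(0)\lesssim\mu(g)^2$. For $g\ge\omega$ this upper bound is trivial. Since $g\le w+g\le2g$, we obtain \eqref{goal}.
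\end{proof}

\begin{remark}
Both terms in $\varepsilon$ are needed. In Case 3 we have $f(0)>f(\alpha)$, so $g_*=\ell$. The order $\omega^4$ is attained by Theorem~\ref{thm:asym} below. If $c_{\min}^2+c_{\max}^2=1$, then $\alpha+\beta=\pi$ and $f(\alpha)=f(\beta)$, so (iii) gives $g_*=0$ whenever $\ell\ge C_0\omega$.
\end{remark}

\subsection{Explicit constants}
The degrees recommended in \cite[section 5]{JZ} satisfy $d+2\ge\pi^2w^{-4/3}$, and hence $w>2\omega$. In this range the constants can be given explicitly.

\begin{theorem}\label{thm:explicit}
If $w\ge2\omega$ and $\min\{g,\omega\}>12\omega^4/\ell^3$, then
\[
\varrho(g)\le1-\frac13\min\Bigl\{1,\frac g\omega\Bigr\}+4\Bigl(\frac\omega\ell\Bigr)^3<1 .
\]
In particular, $\varrho(g)<1$ whenever
\begin{equation}\label{newdegree}
d+2>\pi\max\Bigl\{\frac2w,\ \frac{12^{1/3}}{\ell},\ \Bigl(\frac{12}{\ell^3g}\Bigr)^{1/4}\Bigr\}.
\end{equation}
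\end{theorem}

\begin{proof}
The assumptions give $\ell>2\omega$, so $6\omega<w+2\ell\le\pi$. Then $\sin(3\omega/2)\ge3\sqrt2\,\omega/\pi$, and
\[
K(2\omega)=\frac{\omega\cos^2(\omega/2)}{\pi^2\sin^2(3\omega/2)}\le\frac1{18\omega}.
\]
Let $r=r(\theta)\ge g$, and recall that $D(r,w)=\int_0^r(K(t)-K(t+w))\,dt$. If $r\le2\omega$, Lemma~\ref{lem:K}(a) gives $D(r,w)\ge(\frac14-\frac1{18})\mu(r)\ge\frac16\mu(r)$. If $r\ge2\omega$, then $D(r,w)\ge\frac12-\tau(2\omega)\ge\frac14$. Moreover, $R(\theta)\le\tau(\ell)\le2(\omega/\ell)^3$. Hence
\[
f(\theta)\le\Phi(w)-\Bigl(\tfrac16\min\{1,g/\omega\}-2(\omega/\ell)^3\Bigr).
\]
The bracket is positive, and the claim follows from $f_{\min}\ge\Phi(w)$ and $\Phi(w)\le\frac12$.
\end{proof}

\begin{remark}
The interval $[0.7,0.75]$ used in \cite{JZ} has $w\approx0.1453$ and $\ell\approx1.4455$. At a gap of $10^{-4}$, condition \eqref{olddegree} asks for $d>2.6\times10^6$, whereas \eqref{newdegree} holds for all $d\ge43$.
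\end{remark}

\begin{theorem}\label{thm:asym}
Fix the interval, and put $\theta_0=(\alpha+\beta)/2$ and
\[
C_J=\tfrac1{16}\bigl|\varphi(\alpha)+\varphi(\beta)-2\varphi(\theta_0)\bigr| .
\]
Then $g_*=C_J\omega^4+O(\omega^5)$ as $d\to\infty$. The constant $C_J$ is positive if and only if $c_{\min}^2+c_{\max}^2\ne1$.
\end{theorem}

\begin{proof}
The $O$-terms in this proof depend on $J$. For large $d$, Case 1 above gives $f_{\min}=\min\{f(\alpha),f(\beta)\}$, and $f(\theta)<f_{\min}$ whenever $r(\theta)\ge C_1\omega^4/\ell^3$. We have
\[
f'(\theta)=K(\theta-\beta)-K(\theta-\alpha)+K(\theta+\alpha)-K(\theta+\beta).
\]
By Lemma~\ref{lem:K}(c), for $0\le r\le C_1\omega^4/\ell^3$, both $-f'(\alpha+r)$ and $f'(\beta-r)$ equal $K(0)+O(\omega^3)$. Consequently,
\[
g_*=\frac{|f(\alpha)-f(\beta)|}{K(0)+O(\omega^3)}=\frac{\pi^2\omega}4\,|f(\alpha)-f(\beta)|\,\bigl(1+O(\omega^2)\bigr).
\]
Uniformly on $[2\beta,2\alpha]$, \eqref{kernel} gives
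\[
K(t)=\frac{\omega^3(1+\cos Nt)}{8\pi^2\sin^4(t/2)}+O(\omega^5).
\]
Integration by parts shows that the term with $\cos Nt$ contributes $O(\omega^4)$ to the integral over any subinterval. Therefore
\[
f(\beta)-f(\alpha)=\int_{2\beta}^{2\theta_0}K-\int_{2\theta_0}^{2\alpha}K
=\frac{\omega^3}{4\pi^2}\bigl(\varphi(\alpha)+\varphi(\beta)-2\varphi(\theta_0)\bigr)+O(\omega^4),
\]
which proves the formula for $g_*$. The last bracket equals $\int_0^{w/2}(\sin^{-4}(\theta_0-t)-\sin^{-4}(\theta_0+t))\,dt$, and this integrand has the sign of $\cos\theta_0$. Finally, $\theta_0=\pi/2$ exactly when $c_{\min}^2+c_{\max}^2=1$.
\end{proof}

\subsection{Removal of the critical gap}
By Theorem~\ref{thm:asym}, the CJ series of a nonsymmetric interval has a positive critical gap at all large degrees. Theorem~\ref{thm:main}(iii) identifies the cause, namely $f(\alpha)\ne f(\beta)$. The balancing idea of \cite{Li} removes it. Let $f_z$ be the CJ series of degree $d$ for the shifted interval $J+z$. The quantities $\varrho_{f_z}$ and $g_*(f_z)$ still refer to $J$.

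\begin{theorem}\label{thm:shift}
There is an absolute constant $C_3$ such that, if $\ell\ge C_3\omega$, then $f_z(\alpha)=f_z(\beta)$ for some $z$ with $|z|\lesssim\omega^4/\ell^3$. For this $z$ we have $g_*(f_z)=0$ and
\[
1-\varrho_{f_z}(g)\asymp\mu(g)\mu(w+g)\qquad\text{for all }0<g\le g_{\max}.
\]
\end{theorem}

\begin{proof}
Let $|z|\le\omega\le\ell/2$. Then $f_z(\theta)=F(\theta-z)+R(\theta+z)$, and \eqref{Rbound} holds for $R(\cdot+z)$ as well. The function
\[
Y(z)=F(\alpha-z)-F(\beta-z)=\int_0^w\bigl(K(t-z)-K(t+z)\bigr)\,dt
\]
is odd. Let $0<z\le\omega$. If $w\le\omega$, Lemma~\ref{lem:K}(b) gives $Y(z)\ge w^2z/(18\omega^3)$. If $w\ge\omega$, then $Y(z)=D(z,w-z)+D(z,w)\gtrsim z/\omega$. In both cases $Y(z)\gtrsim\mu(w)^2z/\omega$. On the other hand, $|R(\alpha+z)-R(\beta+z)|\lesssim(\omega/\ell)^3\mu(w)^2$.

Hence, for $C_3$ large enough, $f_z(\alpha)-f_z(\beta)$ takes opposite signs at two points $z=\pm C\omega^4/\ell^3$ of $[-\omega,\omega]$ with $C$ absolute, and it vanishes at some $z$ between them. By Lemma~\ref{lem:K}(c), $|F^{(j)}|\lesssim\mu(w)\omega^{-j}$ for $j\le3$. So $Z=f_z-F$ satisfies \eqref{pert} with $\zeta\lesssim|z|/\omega+(\omega/\ell)^3\lesssim(\omega/\ell)^3$. For $C_3$ large enough, Lemma~\ref{lem:near} applies with $\delta=0$.
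\end{proof}

The shift can be found by bisection on a scalar function, and it does not depend on $(A,B)$.

\section{A convergence analysis}\label{sec:conv}

\subsection{Convergence and cost of the solver}
We recall some bounds that hold for any subspace $\mathcal X$. They are derived from \cite[Theorem 4.6 and Proposition 4.5]{Saad} in the proof of \cite[Theorem 4.2]{JZ}. Let $c_i$ be desired and simple. Choose the Ritz approximation with $\hat c^2$ nearest to $c_i^2$, and let $\delta_i>0$ be the distance from $c_i^2$ to the other values $\hat c^2$. Then
\begin{equation}\label{ritz}
\begin{gathered}
\sin\angle(\hat x,x_i)_H\le\sqrt{1+\delta_i^{-2}}\,\sin\angle(x_i,\mathcal X)_H,\\
\max\bigl\{\hat c\sin\angle(\hat u,u_i),\ \hat s\sin\angle(\hat v,v_i)\bigr\}\le\sin\angle(\hat x,x_i)_H,\\
\chi(\hat\sigma^2,\sigma_i^2)\le2\sin^2\angle(\hat x,x_i)_H,
\end{gathered}
\end{equation}
where $\hat\sigma=\hat c/\hat s$ and $\chi$ is the chordal metric.

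The next theorem connects these bounds with $\varrho$ by the usual argument for subspace iteration; cf.\ \cite{Saad,TP}. We allow any filter $P=\psi(S)$, where $\psi$ is a polynomial and $q(\theta)=\psi(\cos\theta)$ has no zero in $J$.

\begin{theorem}\label{thm:conv}
Let $0<g\le g_{\max}$. Let $X_1$ consist of the $x_i$ with $r(\theta_i)<g$, and $X_2$ of the others. Suppose that $X_1^THX^{(0)}$ has full row rank, and put $E=X_2^THX^{(0)}(X_1^THX^{(0)})^\dagger$. Then every nonzero $x$ in the span of the desired $x_i$ satisfies
\begin{equation}\label{rate}
\tan\angle(x,\mathcal X^{(k)})_H\le\varrho_q(g)^k\|E\|,\qquad k=0,1,\dots .
\end{equation}
For every $q$ and $g$ there is a matrix pair for which equality holds at all $k$.
\end{theorem}

\begin{proof}
Write $x=X_1a$ and $PX_j=X_j\Lambda_j$ with $\Lambda_j$ diagonal. Since $a$ is supported on the desired indices, there is $a'$ with $\Lambda_1^ka'=a$ and $\|a'\|\le q_{\min}^{-k}\|a\|$. The vector
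\[
P^kX^{(0)}(X_1^THX^{(0)})^\dagger a'=x+X_2\Lambda_2^kEa'
\]
lies in $\mathcal X^{(k)}$. Its second term is $H$-orthogonal to $x$ and has $H$-norm at most $\varrho_q(g)^k\|E\|\|x\|_H$. This proves \eqref{rate}.

For equality, let $\theta_1\in J$ and $\theta_2$ attain the minimum and the maximum in the definition of $\varrho_q(g)$. Take $p=1$, $A=\diag(\cos\frac{\theta_1}2,\cos\frac{\theta_2}2)$ and $B=\diag(\sin\frac{\theta_1}2,\sin\frac{\theta_2}2)$.
\end{proof}

\begin{corollary}\label{cor:degree}
Let $P$ be the CJ approximation and $p=n_{gv}$, and suppose that $r(\theta_i)\ge\Delta>0$ for all the undesired $\theta_i$.
\begin{enumerate}
\item[(i)] If $\Delta>g_*$ and $X^{(0)}$ satisfies the rank condition of Theorem~\ref{thm:conv} with $g=\Delta$, then $\mathcal X^{(k)}$ converges to the desired right subspace. For each simple desired $c_i$, the errors of the three Ritz vectors are $O(\varrho(\Delta)^k)$, and the error of the Ritz value is $O(\varrho(\Delta)^{2k})$.
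\item[(ii)] If $\Delta<g_*$, there is such a pair for which $\mathcal X^{(k)}$ converges to the desired subspace only if it starts there.
\item[(iii)] Fix the interval, and let $d_0(\Delta)$ be the least integer such that the convergence in (i) holds for all $d\ge d_0(\Delta)$ and all such pairs. If $c_{\min}^2+c_{\max}^2\ne1$, then
\[
d_0(\Delta)\sim\pi\,(C_J/\Delta)^{1/4}\qquad\text{as }\Delta\to0 .
\]
If $c_{\min}^2+c_{\max}^2=1$, or if $f$ is replaced by the shifted series of Theorem~\ref{thm:shift}, then $d_0(\Delta)\lesssim1/\ell$ for every $\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $\varrho(\Delta)<1$ and $\dim\mathcal X^{(k)}=n_{gv}$, so \eqref{rate} gives the convergence of the subspaces. The Ritz values then converge to the desired values, and $\delta_i$ stays bounded away from zero for large $k$. Now apply \eqref{ritz}. In (ii), $\varrho(\Delta)\ge1$, and we use the pair that attains equality in \eqref{rate}. Part (iii) follows from (i), (ii) and Theorems~\ref{thm:main}(iii), \ref{thm:asym} and~\ref{thm:shift}.
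\end{proof}

\begin{remark}
In practice $p>n_{gv}$. Suppose that $g>g_*$ and that at most $p$ of the $\theta_i$ have $r(\theta_i)<g$. Then the desired $\gamma_i$ are among the $p$ largest eigenvalues of $P$, and the $(p+1)$st largest eigenvalue is at most $\varrho(g)\gamma_i$ for each of them. So the convergence results \cite[Theorems 4.1 and 4.2]{JZ} apply without \eqref{olddegree}, and their factor $\gamma_{p+1}/\gamma_i$ is bounded by $\varrho(g)$. No $\theta_i$ needs to be separated from the ends of $J$.
\end{remark}

By Theorem~\ref{thm:conv}, the worst-case number of linear systems per column needed to reduce the error by the factor $\mathrm{e}$ is $W=d/\log(1/\varrho(g))$. In the range of Theorem~\ref{thm:main}(ii) we have $W\asymp1/(\omega\log(1+\Gamma(g)))$, that is,
\begin{equation}\label{cost}
W\asymp
\begin{cases}
\omega/\bigl(g(w+g)\bigr),&\omega\ge w+g,\\
1/g,&g\le\omega\le w+g,\\
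1/\bigl(\omega\log(1+g/\omega)\bigr),&\omega\le g .
\end{cases}
\end{equation}
Within that range the least cost is of order $1/g$, and it is attained for all degrees from about $\pi/(w+g)$ to about $\pi/g$. This proves, for the Jackson kernel, the scaling observed in \cite{Pie}. It also accounts for the weak dependence of the total work on $d$ reported in \cite[section 5.3]{JZ}.

\subsection{Comparison with the best polynomial filter}
It remains to ask whether another polynomial can improve on the cost $1/g$. This is an extremal problem on two intervals, a classical subject; see \cite{EY,Sch}. The next theorem solves it in our variables by means of Dolph's window \cite{Dol} and the Green function.

\begin{theorem}\label{thm:opt}
Let $0<g<\ell$ and $\xi=\sqrt{g(w+g)}$, and put $\nu=1+(w+2g)/\sin(\ell-g)$. Then
\[
\mathrm{e}^{-\nu d\xi}\le\inf_q\varrho_q(g)\le\frac2{\cosh(d\xi)-1},
\]
where $q$ ranges over the polynomials of degree at most $d$ in $\cos\theta$ without zeros in $J$.
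\end{theorem}

\begin{proof}
Put $t_0=w/2+g$ and $V(t)=T_{2d}(\cos(t/2)/\cos(t_0/2))$, where $T_{2d}$ is the Chebyshev polynomial. Then $V$ is a polynomial of degree $d$ in $\cos t$, with $|V(t)|\le1$ if $\cd t\ge t_0$ and $V(t)\ge1$ otherwise. With $\theta_0=(\alpha+\beta)/2$, the function
\[
q(\theta)=V(\theta-\theta_0)+V(\theta+\theta_0)
\]
is a polynomial of degree at most $d$ in $\cos\theta$, and $|q(\theta)|\le2$ if $r(\theta)\ge g$. Moreover,
\[
\log\frac{\cos(w/4)}{\cos(t_0/2)}=\int_{w/4}^{t_0/2}\tan t\,dt\ge\frac{\xi^2}8\ge\log\cosh\frac\xi2 .
\]
Thus $q\ge V(w/2)-1\ge\cosh(d\xi)-1$ on $J$, which proves the upper bound.

For the lower bound, put $a=\cos(\alpha+g)$ and $b=\cos(\beta-g)$. On $[a,b]$, the Green function of the complement of $\mathcal E=[-1,a]\cup[b,1]$ with pole at infinity is \cite{EY}
\[
G(y)=\int_a^y\frac{(y_0-t)\,dt}{\sqrt{(1-t^2)(t-a)(b-t)}},
\]
where $y_0\in(a,b)$ is determined by $G(b)=0$. The Bernstein--Walsh inequality \cite[Theorem 5.5.7]{Ran} states that $|\psi(y)|\le\mathrm{e}^{dG(y)}\max_{\mathcal E}|\psi|$ if $\deg\psi\le d$. By reflection we may assume $y_0\le y_1:=(a+b)/2$. It suffices to prove $G(\cos\alpha)\le\nu\xi$.

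On $[\beta-g,\alpha+g]$ the sine lies between $\sin(\ell-g)$ and $\nu\sin(\ell-g)$. Put $y=\min\{\cos\alpha,y_1\}$. Since $y_0-t\le\max\{y_1-t,0\}$,
\[
G(\cos\alpha)\le\frac1{\sin(\ell-g)}\int_a^y\frac{(y_1-t)\,dt}{\sqrt{(t-a)(b-t)}}=\frac{\sqrt{(y-a)(b-y)}}{\sin(\ell-g)}.
\]
Here $y-a\le g\nu\sin(\ell-g)$. Also $b-y\le(w+g)\nu\sin(\ell-g)$: this is the mean value theorem if $y=\cos\alpha$, and it follows from $b-y=y-a$ if $y=y_1$. Hence $G(\cos\alpha)\le\nu\xi$.
\end{proof}

\begin{remark}
A product of polynomial filters is again one, so the least attainable cost lies between $1/(\nu\xi)$ and $1/\xi$. These bounds are asymptotically equal as $(w+g)/\ell\to0$. For $w+g\le\ell/2$ we have $\nu\asymp1$, and \eqref{cost} shows that the CJ series at its best degrees costs a factor of order $\sqrt{1+w/g}$ more than the optimum. It is optimal up to a constant precisely when $g\gtrsim w$.
\end{remark}

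\section{Conclusions}\label{sec:end}
We have determined how large the degree in the CJ-FEAST GSVDsolver must be. At a spectral gap $\Delta$, a small worst-case projector error needs a degree of order $\Delta^{-1}$. Convergence needs only $\pi(C_J/\Delta)^{1/4}$ asymptotically, and after a small shift of the step function the degree need not depend on the spectrum at all. Above the critical gap, \eqref{twosided} gives the worst-case convergence factor and \eqref{cost} the cost, both up to absolute constants. The estimates of Section~\ref{sec:proj} concern only the scalar function $\psi_d$, so they also apply to the CJ-FEAST solvers for singular value and Hermitian eigenvalue problems.

The analysis assumes exact arithmetic. We have not evaluated the absolute constants in Theorems~\ref{thm:main} and~\ref{thm:shift}; explicit values are given in Theorems~\ref{thm:acc}, \ref{thm:explicit} and~\ref{thm:asym}. For $p>n_{gv}$, the bounds for individual Ritz vectors retain the separation $\delta_i$ that appears in \cite{JZ}.

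\end{document}
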